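\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Quot}{Quot}

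\begin{document}

\title[Smooth Quot Schemes]{Smooth Quot Schemes Without Lexicographic Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Skjelnes, Smith, and Stillman determined which Quot schemes of a trivial
  vector bundle on projective space are smooth and irreducible. We give a short
  proof of their theorem, valid in every characteristic, that needs neither
  lexicographic ideals nor any earlier smoothness theorem for Hilbert schemes.
  The smooth examples are built from Grassmannians and projective bundles, and
  singularities are detected by moving one point around projective space.
\end{abstract}

\maketitle

\section{Overview}

\noindent
A point of the Quot scheme $\Quot^{q}(\cO_{\PP^n}^{r})$ is a subsheaf of the
trivial bundle $\cO_{\PP^n}^{r}$ whose quotient has Hilbert polynomial $q$. For
$r = 1$, this is the Hilbert scheme $\Hilb^{q}(\PP^n)$, and
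\cite[Theorem~A]{SS23} lists the polynomials for which it is smooth. Skjelnes,
Smith, and Stillman~\cite{SSS26} settled the corresponding problem for all $r$,
and Ramkumar~\cite[Theorem~E]{Ram26} has since extended the answer to all direct
sums of line bundles. Both proofs rest on the theory of lexicographic and
Borel-fixed modules. This article shows that the classification for trivial
bundles can be obtained directly from standard facts about coherent sheaves.

The answer is indexed by integer partitions. Given integers
$\lambda_1 \geqslant \dotsb \geqslant \lambda_e \geqslant 1$, write
$\lambda \coloneqq (\lambda_1, \dotsc, \lambda_e)$ and
\[
  p_{\lambda}(t) \coloneqq \sum_{i=1}^{e} \binom{t+\lambda_i-i}{\lambda_i-1}
  \in \QQ[t] \, .
\]
Exponents record repeated parts. For the empty partition $()$, we set $e = 0$,
$\lambda_1 = 0$, and $p_{\lambda} = 0$.

\begin{theorem}[{\cite[Theorem~1.1]{SSS26}}]
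  \label{t:main}
  Fix positive integers $n$ and $r$ and a polynomial $q \in \QQ[t]$. The scheme
  $\Quot^{q}(\cO_{\PP^n}^{r})$ is smooth and irreducible exactly when
  $q(t) = s \binom{t+n}{n} + p_{\lambda}(t)$, where $0 \leqslant s \leqslant r$
  and $\lambda_1 \leqslant n$, and we are in one of three situations:
  \begin{itemize}
  \item $r \geqslant s+2$ and the partition satisfies one of the conditions
    \begin{enumerate}
    \item[\upshape 1.] $\lambda_e \geqslant 2$,
    \item[\upshape 2.] $\lambda = (n^{e-1},1)$ with $n \neq 2$ and
      $e \geqslant 2$,
    \item[\upshape 3.] $\lambda = (2^{e-1},1)$ with $n = 2$ and $e \geqslant 4$,
    \item[\upshape 4.] $\lambda = (1)$ or $\lambda = ()$;
    \end{enumerate}
  \item $r = s+1$ and $\Hilb^{p_{\lambda}}(\PP^n)$ is smooth;
  \item $r = s$ and $\lambda = ()$.
  \end{itemize}
\end{theorem}

\noindent
We work over an algebraically closed field $\kk$ of any characteristic.
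Remark~\ref{r:base} passes to other base schemes, including
$\operatorname{Spec}(\ZZ)$.

\subsection*{Geometry behind the classification}
When $r = s+1$, the subsheaf has rank one, and its determinant splits the Quot
scheme as the product of a projective space and a Hilbert scheme. When $\lambda$
has no part equal to $1$, a hyperplane section shows that all of the quotients
share one Hilbert function. Taking constant sections and linear spans then turns
the Quot scheme into an iterated fibre bundle over Grassmannians.

When $r \geqslant s+2$ and $\lambda = (\mu,1)$, we use the quotients
$\cO_x \oplus \cO_Y \oplus \cO_{\PP^n}^{s}$, in which the subscheme $Y$ is fixed
and the point $x$ moves. For $n \geqslant 2$ and nonempty $Y$, the tangent space
jumps in dimension somewhere along this family, unless $Y$ is a hypersurface
other than a line or conic in the plane. For the partitions that survive, the
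same calculation proves smoothness at the fixed points of the diagonal torus in
$\GL(r)$, and hence everywhere.

\subsection*{Comparison with earlier proofs}
The argument in \cite{SSS26} extends the Reeves--Stillman theorem on the
smoothness of the lexicographic point~\cite{RS97} to modules. It also uses the
dimension formula for the lexicographic component, the description of Borel-fixed
submodules and the connectedness theorem in \cite{Par96}, the classification of
Hilbert schemes with one Borel-fixed point in \cite{Sta20}, and an algorithm for
adding the polynomials $p_{\lambda}$. The more general argument in \cite{Ram26}
also proves that the lexicographic point is smooth, determines the Borel-fixed
points on its component, and builds on the residual flags of \cite{SS23}. None of
these ingredients is needed below. Beyond foundational results, we quote only the
connectedness of Hilbert schemes~\cite{Har66}, and only to deduce irreducibility
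from smoothness when $r = s+1$. In exchange, our method says nothing about the
lexicographic point of a singular Quot scheme.

Several steps have antecedents. Lemma~\ref{l:hf} combines the bound of
Macaulay~\cite{Mac27} with the regularity theorem of Gotzmann~\cite{Got78}, which
are extended to modules in \cite{Hul95} and \cite[\S5]{Del15}. We prove it by the
induction of \cite[Lecture~14]{Mum66} and \cite{Got78}. For $r = 1$,
Proposition~\ref{p:one} is due to Fogarty~\cite[Theorem~1.4]{Fog68}; the use of
the determinant is as in \cite[Lemma~6.13]{Kol90} and \cite[\S2]{Ram26}. The
schemes in Proposition~\ref{p:no1} are described explicitly in
\cite[Theorem~3.2]{SS23} and \cite[Theorem~C]{Ram26}, and the projective bundle
in the proof of Proposition~\ref{p:hyp} is an instance of the residual Quot
schemes of \cite{Ram26}. Finally, the idea of giving a point its own summand
comes from \cite[Lemma~6.1]{SSS26}, where one such quotient is compared with the
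lexicographic point. Letting the point move is what removes that comparison.

\section{Nonempty Quot Schemes And Hilbert Functions}

\noindent
This section bounds the Hilbert function of a quotient from below and shows that
the bound is always attained when the partition has no part equal to $1$.

\subsection*{Notation}
Write $\cO \coloneqq \cO_{\PP^n}$ and $\hom \coloneqq \dim_{\kk} \Hom$. For a
nonnegative integer $s$ and a partition $\lambda$ with $\lambda_1 \leqslant n$,
set
\[
  B(t) \coloneqq \binom{t+n}{n} \, , \qquad
  q_{s,\lambda} \coloneqq s B + p_{\lambda} \, , \qquad
  Q^{r}_{s,\lambda} \coloneqq \Quot^{q_{s,\lambda}}(\cO^r) \, .
\]
We identify a closed point of this projective scheme with the kernel
$\cK \subseteq \cO^r$. The tangent space there is $\Hom(\cK, \cO^r/\cK)$, and the
point is smooth if $\Ext^1(\cK, \cO^r/\cK) = 0$; see \cite[\S2.2]{HL10}.

For nonempty $\lambda$, the polynomial $p_{\lambda}$ has degree $\lambda_1-1$,
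and deleting its first summand leaves $p_{(\lambda_2, \dotsc, \lambda_e)}(t-1)$.
Hence $q_{s,\lambda}$ determines the pair $(s,\lambda)$. We often separate the
parts equal to $n$ by writing $\lambda = (n^a,\nu)$ with $a \geqslant 0$ and
$\nu_1 < n$. The first $a$ summands telescope, giving
\begin{equation}
  \label{e:split}
  p_{\lambda}(t) = B(t) - B(t-a) + p_{\nu}(t-a) \, .
\end{equation}

\subsection*{The smallest Hilbert function}
Define a function $g = g_{s,\lambda}$ on the nonnegative integers by
\[
  \sum_{t \geqslant 0} g(t) \, z^t
  = \frac{s}{(1-z)^{n+1}} + \sum_{i=1}^{e} \frac{z^{i-1}}{(1-z)^{\lambda_i}} \, .
\]
Equivalently, $g(t)$ is obtained from $q_{s,\lambda}(t)$ by omitting the summands
of $p_{\lambda}(t)$ with $i > t+1$. In particular, the two agree for
$t \geqslant e-1$.

Recall that a coherent sheaf $\cK$ is \emph{$m$-regular} if $H^i(\cK(m-i)) = 0$
for all $i \geqslant 1$. In that case, for every $t \geqslant m$, the sheaf $\cK$
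is $t$-regular and the multiplication map
$H^0(\cK(t)) \otimes H^0(\cO(1)) \to H^0(\cK(t+1))$ is surjective; see
\cite[Lecture~14]{Mum66}.

\begin{lemma}
  \label{l:hf}
  Let $n \geqslant 0$, let $\cK \subseteq \cO^r$ be a coherent subsheaf, and set
  $h(t) \coloneqq h^0(\cO^r(t)) - h^0(\cK(t))$. The Hilbert polynomial of
  $\cO^r/\cK$ equals $q_{s,\lambda}$ for some $s \geqslant 0$ and some
  $\lambda = (\lambda_1, \dotsc, \lambda_e)$ with $\lambda_1 \leqslant n$.
  Moreover,
  \begin{enumerate}
  \item[\upshape (a)] for $t \geqslant 0$, we have
    $h(t) \geqslant g_{s,\lambda}(t)$, with equality if $t \geqslant e-1$;
  \item[\upshape (b)] the sheaf $\cK$ is $e$-regular;
  \item[\upshape (c)] if no part of $\lambda$ equals $1$, then
    $h(t) = g_{s,\lambda}(t)$ and $H^1(\cK(t)) = 0$ for all $t \geqslant 0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We induct on $n$. For $n = 0$, take $s = h(0)$ and $\lambda = ()$. For
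  $n \geqslant 1$, choose a hyperplane $H$ containing no associated point of
  $\cO^r/\cK$. Then $\cK' \coloneqq \cK|_H$ is a subsheaf of $\cO_H^r$, and there
  are exact sequences
  \[
    0 \longrightarrow \cK(t-1) \longrightarrow \cK(t) \longrightarrow \cK'(t)
    \longrightarrow 0 \, .
  \]
  Let $h'$, $(s,\lambda')$, $e'$, and $g'$ be the data attached to $\cK'$ on
  $H \cong \PP^{n-1}$, and let $c(t)$ be the dimension of the cokernel of
  $H^0(\cK(t)) \to H^0(\cK'(t))$. We have $h(-1) = 0$ and, for $t \geqslant 0$,
  \[
    h(t) - h(t-1) = h'(t) + c(t) = g'(t) + \delta(t) \, ,
    \quad \text{where } \delta \coloneqq (h' - g') + c \, .
  \]
  By induction, $\delta(t) \geqslant c(t) \geqslant 0$, and $\delta(t) = c(t)$
  for $t \geqslant e'$. Serre vanishing shows that
  $b \coloneqq \sum_{t \geqslant 0} \delta(t)$ is finite. Set
  $\lambda \coloneqq (\lambda'_1+1, \dotsc, \lambda'_{e'}+1, 1^b)$, so that
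  $e = e'+b$ and $\lambda_1 \leqslant n$. The generating series of
  $g = g_{s,\lambda}$ arises from that of $g'$ by adding
  $\sum_{e' \leqslant j < e} z^j$ and dividing by $1-z$. Therefore
  \begin{equation}
    \label{e:diff}
    h(t) - g(t) = \sum_{j=0}^{t} \delta(j)
    - \# \{ j \mid e' \leqslant j < e \text{ and } j \leqslant t \} \, .
  \end{equation}

  (a) As $\cK'$ is $e'$-regular, the surjectivity of the multiplication maps
  shows that $c(j) = 0$ implies $c(j+1) = 0$ for $j \geqslant e'$. So either
  $\delta(j) \geqslant 1$ for all $e' \leqslant j \leqslant t$, or $\delta$
  vanishes beyond $t$ and the sum in \eqref{e:diff} equals $b$. In both cases,
  $h(t) \geqslant g(t)$. For $t \geqslant e-1$, the cardinality in \eqref{e:diff}
  is $b$ and the sum is at most $b$, so equality holds. It follows that the
  Hilbert polynomial is $q_{s,\lambda}$.

  (b) For $i \geqslant 2$ and $t \geqslant e'-i$, we have
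  $H^{i-1}(\cK'(t+1)) = 0$, so $H^i(\cK(t))$ injects into $H^i(\cK(t+1))$. By
  Serre vanishing, all of these groups are zero. Hence
  $h^1(\cK(e-1)) = q_{s,\lambda}(e-1) - h(e-1)$. This vanishes by (a) when
  $e \geqslant 1$, and both terms are zero when $e = 0$.

  (c) Here $b = 0$, so $\delta(t) = c(t) = 0$ for all $t \geqslant 0$. Thus
  $h = g$ by \eqref{e:diff}, and $H^1(\cK(t))$ injects into $H^1(\cK(t+1))$ for
  all $t \geqslant 0$. Serre vanishing finishes the proof.
\end{proof}

The known criterion for nonemptiness follows at once.

\begin{corollary}
  \label{c:non}
  The scheme $\Quot^q(\cO^r)$ is nonempty if and only if $q = q_{s,\lambda}$,
  where $\lambda_1 \leqslant n$ and either $s < r$ or $(s,\lambda) = (r,())$. The
  scheme $Q^{r}_{r,()}$ is a reduced point.
\end{corollary}

\begin{proof}
  The integer $s$ in Lemma~\ref{l:hf} is the rank of the quotient. So
  $s \leqslant r$, with equality only for $\cK = 0$, where the tangent space is
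  zero. Conversely, let $s < r$ and $\lambda = (n^a,\nu)$. By induction on $n$, a
  hyperplane contains a subscheme $Z$ with Hilbert polynomial $p_{\nu}$; when
  $n = 1$, take $Z = \varnothing$. By \eqref{e:split}, multiplying the ideal of
  $Z$ in $\PP^n$ by a nonzero form of degree $a$ gives a subscheme $Y$ with
  Hilbert polynomial $p_{\lambda}$. The quotient $\cO_Y \oplus \cO^s$ defines a
  point of $Q^r_{s,\lambda}$.
\end{proof}

\section{Quot Schemes As Fibre Bundles}

\noindent
In this section, we treat kernels of rank one, partitions with no part equal to
$1$, and the projective line. The first result is a global product decomposition
of the kind suggested in \cite[Remark~7.5]{SSS26}.

\begin{proposition}
  \label{p:one}
  Let $r = s+1$ and $\lambda = (n^a,\nu)$ with $\nu_1 < n$. Setting
  $m \coloneqq r \binom{n+a}{n} - 1$, we have
  \[
    Q^{r}_{s,\lambda} \cong \PP^m \times \Hilb^{p_{\nu}}(\PP^n) \, .
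  \]
  A nonzero map $f \colon \cO(-a) \to \cO^r$, taken up to scalars, and a
  subscheme $Z$ correspond to the image of $\cI_Z(-a)$ under $f$.
\end{proposition}

\begin{proof}
  Let $T$ be a Noetherian scheme. A map of $T$-flat coherent sheaves on $\PP^n_T$
  is injective with $T$-flat cokernel if and only if it is injective on every
  fibre; see \cite[Theorem~22.5]{Mat86}. A $T$-point of the product is therefore
  a chain of fibrewise injective maps
  \[
    \cK \longrightarrow \cL \longrightarrow \cO_{\PP^n_T}^r \, ,
  \]
  where $\cK$ is $T$-flat, $\cL$ is invertible of degree $-a$ on the fibres, and
  the ideal $\cK \otimes \cL^{-1}$ defines subschemes with Hilbert polynomial
  $p_{\nu}$. The fibres of $\cK$ have Hilbert polynomial $B(t-a) - p_{\nu}(t-a)$,
  which equals $rB - q_{s,\lambda}$ by \eqref{e:split}. Forgetting $\cL$ thus
  gives a $T$-point of $Q^r_{s,\lambda}$. We must show that every $T$-point $\cK$
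  of $Q^r_{s,\lambda}$ comes from a unique chain.

  Let $j \colon U \to \PP^n_T$ be the inclusion of the open set on which $\cK$ is
  invertible. Since $\cK$ is flat and its fibres are torsion-free of rank one,
  the complement of $U$ has codimension at least two in each fibre. The local
  rings of $\PP^n_T$ outside $U$ then have depth at least two, so
  $j_* j^* \cE = \cE$ for every vector bundle $\cE$ on $\PP^n_T$; see
  \cite[Th\'eor\`eme~5.10.5]{Gro65}. Being flat over $T$, the sheaf $\cK$ has a
  finite resolution by vector bundles \cite[Proposition~2.1.10]{HL10}. The
  alternating product of their determinants is a line bundle that restricts to
  $\cK$ on $U$. Hence $\cL \coloneqq j_* j^* \cK$ is a line bundle, and the
  inclusion of $\cK$ factors as $\cK \to \cL \to \cO^r_{\PP^n_T}$.

  On each fibre, the composition is injective. So the first map is injective, and
  the second is nonzero and therefore injective. The fibre of $\cK$ is thus
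  $\cI_Z(-a')$, where $-a'$ is the degree of $\cL$ and $Z$ has codimension at
  least two. Comparing coefficients of $t^{n-1}$ in the Hilbert polynomial of
  $\cK$ gives $a' = a$, and then $Z$ has Hilbert polynomial $p_{\nu}$. This
  proves existence.

  In any chain, $\cK|_U \to \cL|_U$ is a map of line bundles whose zero locus has
  codimension at least two in each fibre. That locus must be empty, so
  $\cL = j_* j^* \cL = j_* j^* \cK$. This proves uniqueness.
\end{proof}

A constant Hilbert function allows us to lower either $r$ or $n$.

\begin{lemma}
  \label{l:fib}
  Assume that $d = 0$ or $d = r = 1$. Suppose that $Q \coloneqq \Quot^q(\cO^r)$
  is nonempty and that all of its points satisfy $H^1(\cK(d)) = 0$ and
  $h^0(\cK(d)) = w$. Then $Q$ is a Zariski-locally trivial bundle over the
  Grassmannian of $w$-dimensional subspaces of $H^0(\cO^r(d))$. The fibre is
  $\Quot^q(\cO^{r-w})$ if $d = 0$, and $\Hilb^q(\PP^{n-w})$ if $d = r = 1$.
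\end{lemma}

\begin{proof}
  By cohomology and base change \cite[Theorem~III.12.11]{Har77}, the spaces
  $H^0(\cK(d))$ form a subbundle of $H^0(\cO^r(d)) \otimes \cO_Q$, compatibly
  with every base change. This defines a morphism $\varphi$ to the Grassmannian.
  A $T$-point of $Q$ lies over a subspace $W$ exactly when its subbundle contains
  $W \otimes \cO_T$, that is, when the quotient map factors through the cokernel
  of $W \otimes \cO(-d) \to \cO^r$. This cokernel is $\cO^{r-w}$ in the first
  case and the structure sheaf of a linear space $\PP^{n-w}$ in the second, which
  identifies the scheme $\varphi^{-1}(W)$.

  The morphism $\varphi$ is equivariant for $G = \GL(r)$ in the first case and
  for $G = \GL(n+1)$ in the second. Each standard chart $U$ of the Grassmannian
  admits a morphism $\sigma \colon U \to G$ with $\sigma(u) W = u$, and
  $(u,\cK) \mapsto \sigma(u) \cK$ is an isomorphism
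  $U \times \varphi^{-1}(W) \to \varphi^{-1}(U)$.
\end{proof}

Alternating these reductions produces the main family of smooth Quot schemes.

\begin{proposition}
  \label{p:no1}
  If $r > s$ and no part of $\lambda$ equals $1$, then $Q^r_{s,\lambda}$ is
  smooth and irreducible. If in addition $\lambda = (n^a)$ for some
  $a \geqslant 0$, then every point $\cK$ of $Q^r_{s,\lambda}$ is a vector
  bundle.
\end{proposition}

\begin{proof}
  We induct on $n$. By Lemma~\ref{l:hf}(c), we may apply Lemma~\ref{l:fib} with
  $d = 0$ and $r - w = g_{s,\lambda}(0)$. If $\lambda = ()$, then $r-w = s$ and
  the fibre is a reduced point. So $Q^r_{s,\lambda}$ is a Grassmannian and
  $\cK = H^0(\cK) \otimes \cO$.

  Otherwise $r - w = s+1$. Writing $\lambda = (n^a,\nu)$ with $\nu_1 < n$,
  Proposition~\ref{p:one} identifies the fibre with
  $\PP^m \times \Hilb^{p_{\nu}}(\PP^n)$, so it suffices to show that the second
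  factor is smooth and irreducible. If $\nu = ()$, then this factor is a reduced
  point, and $\cK$ is an extension of $\cO(-a)$ by $H^0(\cK) \otimes \cO$. If
  $\nu \neq ()$, then Lemma~\ref{l:hf}(c) and Lemma~\ref{l:fib} with $d = 1$ make
  $\Hilb^{p_{\nu}}(\PP^n)$ a bundle over a Grassmannian with fibre
  $\Hilb^{p_{\nu}}(\PP^{\ell})$, where $\ell \coloneqq g_{0,\nu}(1) - 1$. When
  $\nu$ has one part, $\ell = \nu_1 - 1$ and $p_{\nu}$ is the Hilbert polynomial
  of $\PP^{\ell}$, so this fibre is a reduced point. When $\nu$ has more parts,
  $\ell = \nu_1 < n$ and the induction hypothesis applies.
\end{proof}

The case $n = 1$ is due to Str{\o}mme~\cite[Theorem~2.1]{Str87}. We include the
short argument.

\begin{proposition}
  \label{p:line}
  If $n = 1$ and $r > s$, then $Q^r_{s,\lambda}$ is smooth and irreducible.
\end{proposition}

\begin{proof}
  Here $\lambda = (1^e)$. A quotient $\cF = \cO^r/\cK$ satisfies
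  $H^1(\cF(b)) = 0$ for $b \geqslant 0$, and $\cK$ is a sum of line bundles
  $\cO(-b)$ with $b \geqslant 0$. Thus $\Ext^1(\cK,\cF) = 0$, and the scheme is
  smooth of dimension $\chi(\cK^{\vee} \otimes \cF) = re + s(r-s)$.

  The map $\cO^r \to \cF$ factors through the evaluation map
  $H^0(\cF) \otimes \cO \to \cF$, where $h^0(\cF) = s+e$. The kernel of the
  latter is a bundle of rank $e$ without cohomology, so it is $\cO(-1)^e$. Hence
  $Q^r_{s,\lambda}$ is the image of the space of pairs
  $\alpha \colon \cO(-1)^e \to \cO^{s+e}$ and $\beta \colon \cO^r \to \cO^{s+e}$
  such that $\alpha$ is injective and $\beta$ surjects onto the cokernel of
  $\alpha$. This space is open in an affine space, so it is irreducible.
\end{proof}

\section{Singularities From A Moving Point}

\noindent
This section finds all of the singular Quot schemes with $r \geqslant s+2$.
Assume that $n \geqslant 2$. For a closed point $x \in \PP^n$, with ideal sheaf
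$\cI_x$ and structure sheaf $\cO_x$, we have $\hom(\cI_x,\cO_x) = n$. Since $x$
has codimension at least two, we also have
$\Hom(\cI_x \otimes \cL, \cO) = \Hom(\cL,\cO)$ for every line bundle $\cL$.

One calculation accounts for the difference between the second and third
conditions in Theorem~\ref{t:main}; its monomial case appears in
\cite[Lemma~7.2]{SSS26}.

\begin{lemma}
  \label{l:gap}
  For a hypersurface $D \subset \PP^n$ of degree $a \geqslant 1$ and a point
  $x \in \PP^n$, we have
  \[
    \hom(\cI_x,\cO_D) =
    \begin{cases}
      2 & \text{if $n = 2$, $a \leqslant 2$, and $x \in D$,} \\
      1 & \text{otherwise.}
    \end{cases}
  \]
\end{lemma}

\begin{proof}
  An equation $f$ for $D$ gives the exact sequence
  \[
    0 \longrightarrow \kk \longrightarrow \Hom(\cI_x,\cO_D) \longrightarrow
    \Ext^1(\cI_x,\cO(-a)) \xrightarrow{\; f \;} \Ext^1(\cI_x,\cO) \, .
  \]
  By Serre duality, $\hom(\cI_x,\cO_D) - 1$ is the dimension of the cokernel of
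  \[
    H^{n-1}(\cI_x(-n-1)) \xrightarrow{\; f \;} H^{n-1}(\cI_x(a-n-1)) \, .
  \]
  The sequence $0 \to \cI_x \to \cO \to \cO_x \to 0$ shows that the target
  vanishes unless $n = 2$ and $a \leqslant 2$. In that case, it identifies both
  groups with $H^0(\cO_x) = \kk$ and the map with multiplication by $f(x)$.
\end{proof}

For other subschemes, semicontinuity makes a calculation unnecessary.

\begin{proposition}
  \label{p:sing}
  Let $n \geqslant 2$, $r \geqslant s+2$, and $\lambda = (\mu,1)$ with $\mu$
  nonempty. If $Q^r_{s,\lambda}$ is smooth, then $\mu = (n^a)$ for some $a$, and
  $(n,a)$ is neither $(2,1)$ nor $(2,2)$.
\end{proposition}

\begin{proof}
  By Corollary~\ref{c:non}, there is a subscheme $Y \subset \PP^n$ with Hilbert
  polynomial $p_{\mu}$. It is neither empty nor all of $\PP^n$. Since
  $p_{\lambda} = p_{\mu} + 1$, the subsheaves
  \[
    \cI_x \oplus \cI_Y \oplus \cO^{r-s-2} \oplus 0^s \subseteq \cO^r \, ,
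  \]
  with quotients $\cO_x \oplus \cO_Y \oplus \cO^s$, define a morphism
  $\PP^n \to Q^r_{s,\lambda}$. Expand the tangent space at the image of $x$ as a
  direct sum. The only summands whose dimensions can depend on $x$ contribute
  \[
    u(x) \coloneqq \hom(\cI_Y,\cO_x) \qquad \text{and} \qquad
    v(x) \coloneqq \hom(\cI_x,\cO_Y) \, .
  \]
  Both functions are upper semicontinuous. Indeed, $u(x)$ is the minimal number
  of generators of $\cI_Y$ at $x$. If $W_x$ is the space of linear forms
  vanishing at $x$, then the Koszul presentation of $\cI_x$ identifies
  $\Hom(\cI_x,\cO_Y)$ with the kernel of
  \[
    W_x^{\vee} \otimes H^0(\cO_Y(1)) \longrightarrow
    {\textstyle\bigwedge^2} W_x^{\vee} \otimes H^0(\cO_Y(2)) \, ,
  \]
  which is the fibre at $x$ of a map of vector bundles on $\PP^n$.

  If $Q^r_{s,\lambda}$ is smooth, then the dimension of its tangent spaces is
  locally constant, so $u+v$ is constant. As $u$ and $v$ both attain their minima
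  at a general point, each of them is constant. Thus $u = 1$, the ideal $\cI_Y$
  is invertible, and $Y$ is a hypersurface of some degree $a \geqslant 1$. Hence
  $\mu = (n^a)$. Since $v$ is constant, Lemma~\ref{l:gap} rules out $n = 2$ with
  $a \leqslant 2$.
\end{proof}

\begin{example}
  Take $n = r = 2$ and $s = 0$. The tangent space in the proof has dimension
  $2 + \hom(\cI_Y,\cO_Y) + u(x) + v(x)$. As $x$ moves onto $Y$, this jumps from
  $6$ to $7$ for a line, and from $9$ to $10$ for a conic. These values agree
  with the machine computations in \cite[\S8]{SSS26}.
\end{example}

\section{Completing The Classification}

\noindent
It remains to show that the partitions permitted by Proposition~\ref{p:sing},
together with $\lambda = (1)$, do give smooth Quot schemes. We use the fact that
a torus acting on a nonempty projective scheme has a fixed point
\cite[Theorem~10.4]{Bor91}.

\begin{proposition}
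  \label{p:hyp}
  Let $n \geqslant 2$, $r > s$, and $\lambda = (n^a,1)$ with $a \geqslant 0$. If
  $(n,a)$ is neither $(2,1)$ nor $(2,2)$, then $Q \coloneqq Q^r_{s,\lambda}$ is
  smooth and irreducible.
\end{proposition}

\begin{proof}
  Set $k \coloneqq r-s$ and $Q_0 \coloneqq Q^r_{s,(n^a)}$. By
  Proposition~\ref{p:no1}, the scheme $Q_0$ is smooth and irreducible, and its
  universal kernel is a vector bundle of rank $k$ on $\PP^n \times Q_0$. The
  projective bundle of its rank-one quotients parametrizes the pairs
  $\cK \subset \cE$ such that $\cE \in Q_0$ and $\cE/\cK$ has length one.
  Forgetting $\cE$ is a morphism to $Q$, which is injective because
  $\cE = \cK^{\vee\vee}$. Its image $R$ is therefore closed and irreducible of
  dimension
  \[
    N \coloneqq \dim Q_0 + n + k - 1 \, .
  \]

  We claim that every point of $Q$ fixed by the diagonal torus of $\GL(r)$ lies
  on $R$ and has a tangent space of dimension $N$. Granting this, $Q$ is smooth
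  at each fixed point and $R$ is the only irreducible component through it. The
  singular locus and the irreducible components of $Q$ are closed and
  torus-invariant. Hence the singular locus is empty and $R$ is the only
  component.

  \smallskip
  \emph{Fixed points lie on $R$.} A fixed point $\cK$ is preserved by the
  coordinate projections of $\cO^r$, so it is a direct sum of ideal sheaves
  $\cI_1, \dotsc, \cI_r$. We may assume that the nonzero ones are
  $\cI_1, \dotsc, \cI_k$. Put $\cJ_j \coloneqq \cI_j^{\vee\vee} \subseteq \cO$
  and $\cE \coloneqq \bigoplus_j \cJ_j$. For $j \leqslant k$, we have
  $\cJ_j \cong \cO(-b_j)$ with $b_j \geqslant 0$. By \eqref{e:split} and Taylor's
  formula, the Hilbert polynomial of $\cE/\cK$ is
  \begin{align*}
    P(t)
    &= 1 + \sum_{j=1}^{k} B(t-b_j) - (k-1) B(t) - B(t-a) \\
    &= 1 + \Bigl( a - \sum_j b_j \Bigr) B'(t)
      - \frac{1}{2} \Bigl( a^2 - \sum_j b_j^2 \Bigr) B''(t) + \dotsb \, ,
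  \end{align*}
  where the omitted terms involve higher derivatives of $B$. Since $\cE/\cK$ is
  supported in codimension at least two, $\deg P \leqslant n-2$, which forces
  $a = \sum_j b_j$. The coefficient of $B''$ is then $-\beta$, where
  $\beta \coloneqq \sum_{i<j} b_i b_j$.

  Suppose that $\beta > 0$. As $P(t) \geqslant 0$ for large $t$, we must have
  $n = 2$. Then $P = 1 - \beta$, so $\beta = 1$ and $a = 2$, a case that we have
  excluded. Hence at most one $b_j$ is nonzero, and the first expression for $P$
  gives $P = 1$. Thus $\cE \in Q_0$ and $\cK \in R$. After reordering, we have
  $\cI_1 = \cI_x \cJ_1$ for some point $x$, and $\cI_j = \cJ_j$ for all $j > 1$.

  \smallskip
  \emph{Tangent spaces at fixed points.} The tangent spaces to $Q$ at $\cK$ and
  to $Q_0$ at $\cE$ have dimensions
  \[
    \sum_{i=1}^{k} \sum_{j=1}^{r} \hom(\cI_i, \cO/\cI_j)
    \qquad \text{and} \qquad
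    \sum_{i=1}^{k} \sum_{j=1}^{r} \hom(\cJ_i, \cO/\cJ_j) = \dim Q_0 \, .
  \]
  We subtract term by term. Only the terms with $i = 1$ or $j = 1$ can differ.
  \begin{itemize}
  \item For $i = j = 1$, we are comparing tangent spaces to the Hilbert schemes
    of the partitions $(n^{b_1},1)$ and $(n^{b_1})$. By Proposition~\ref{p:one},
    these schemes are $\PP^m \times \PP^n$ and $\PP^m$ for the same $m$. The
    difference is $n$.
  \item For $i > 1$ and $j = 1$, twist
    $0 \to \cO_x \to \cO/\cI_1 \to \cO/\cJ_1 \to 0$ by $\cO(b_i)$ and take global
    sections. Each of these $k-1$ terms has difference $1$.
  \item For $i = 1$ and $j > 1$, the sheaf $\cO/\cJ_j$ is $0$, $\cO$, or $\cO_D$
    for a hypersurface $D$ of degree $a \geqslant 1$. The first two cases have
    difference $0$. In the third, $\cJ_1 = \cO$ and Lemma~\ref{l:gap} gives
    $\hom(\cI_x,\cO_D) = 1 = h^0(\cO_D)$, so the difference is again $0$.
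  \end{itemize}
  The differences add up to $n+k-1$, which proves the claim.
\end{proof}

All of the cases are now in hand.

\begin{proof}[Proof of Theorem~\ref{t:main}]
  By Corollary~\ref{c:non}, we need only consider the schemes $Q^r_{s,\lambda}$
  with $r > s$, since the one other nonempty Quot scheme is the reduced point
  $Q^r_{r,()}$.

  Suppose that $r = s+1$, and write $\lambda = (n^a,\nu)$ with $\nu_1 < n$. By
  Proposition~\ref{p:one}, each of $Q^r_{s,\lambda}$ and
  $\Hilb^{p_{\lambda}}(\PP^n) = Q^1_{0,\lambda}$ is the product of
  $\Hilb^{p_{\nu}}(\PP^n)$ with a projective space. So one is smooth if and only
  if the other is. Hilbert schemes of $\PP^n$ are connected~\cite{Har66}, so
  $Q^r_{s,\lambda}$ is irreducible whenever it is smooth.

  Suppose that $r \geqslant s+2$. If $n = 1$, then $\lambda = (1^e)$ satisfies
  condition~2 or~4, and Proposition~\ref{p:line} applies. Let $n \geqslant 2$.
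  Proposition~\ref{p:no1} covers condition~1 and the empty partition. Every other
  partition has the form $(\mu,1)$. By Propositions~\ref{p:sing} and~\ref{p:hyp},
  the scheme $Q^r_{s,\lambda}$ is smooth and irreducible when $\mu = (n^a)$ with
  $a \geqslant 0$ and $(n,a) \neq (2,1), (2,2)$, and it is singular otherwise.
  Since $a = e-1$, the smooth cases are $\lambda = (1)$ and those in conditions~2
  and~3.
\end{proof}

\begin{remark}[Other base schemes]
  \label{r:base}
  The same list describes when the Quot scheme over a nonempty Noetherian base is
  smooth with geometrically irreducible fibres. For $r = s$, the Quot scheme is
  the base. For $r = s+1$, the proof of Proposition~\ref{p:one} is valid over any
  such base. For $r \geqslant s+2$, necessity can be tested on one geometric
  fibre, where we used only that it is smooth and nonempty.

  For sufficiency when $r \geqslant s+2$, it is enough to check that each listed
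  Quot scheme $Q$ over $\ZZ$ is flat. Its geometric fibres are smooth and
  irreducible, and the proofs above show that their dimension does not depend on
  the characteristic. The scheme-theoretic closure $Q^{\circ}$ of the generic
  fibre is flat and projective over $\ZZ$. Its fibres have this same dimension,
  so they coincide with the integral fibres of $Q$. By the flatness of
  $Q^{\circ}$, its ideal sheaf in $Q$ restricts to zero on every fibre, and
  Nakayama's lemma gives $Q = Q^{\circ}$.
\end{remark}

\end{document}
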